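\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Zp}{\mathbb{Z}^4_{\mathrm{prim}}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Saturation bounds for two cubic surfaces]{Short proofs of the saturation bounds for two cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give short proofs of Wang's lower bounds for the number of almost prime points near a given real point of the Fermat or the Cayley cubic surface. For the Fermat surface the proof is elementary: all the points are found on a single conic, by a direct computation with Selberg weights.
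\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is a pair of theorems of Wang \cite{W} about points on cubic surfaces whose coordinates have few prime factors.

We write $n=P_r$ when $n$ is a non-zero integer and $\Omega(n)\leq r$, where $\Omega$ counts prime factors with multiplicity. We write $\Zp$ for the set of primitive vectors in $\Z^4$. The saturation number $r(S)$ of a cubic surface $S\subset\mathbb{P}^3$ is the smallest $r$ for which the points $[\bx]\in S$ with $\bx\in\Zp$ and $x_0x_1x_2x_3=P_r$ are Zariski dense.

This notion goes back to Bourgain, Gamburd and Sarnak \cite{BGS}. After the appearance of \cite{W}, Sofos and Wang \cite{SW} proved finite saturation for smooth unirational varieties over $\mathbb{Q}$, and Wang and Yao \cite{WY} treated eight singular cubic surfaces. Rydin Myerson \cite[Section 2.2]{RM} gives a recent survey.

The two surfaces studied in \cite{W} are those of Fermat and Cayley,
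\begin{align*}
S_1&:\ x_0^3+x_1^3+x_2^3+x_3^3=0,\\
S_2&:\ x_1x_2x_3+x_0x_2x_3+x_0x_1x_3+x_0x_1x_2=0.
\end{align*}
Let $U_i$ be the open set left when the lines are removed from $S_i$. We prove Wang's theorems at their original strength.

\begin{thm}\label{t1}
Fix $\bxi\in\R^4$ with $[\bxi]\in U_1$, and fix $\varepsilon>0$. For all large $B$,
\begin{equation*}
\#\left\{\bx\in\Zp:
\begin{aligned}
&[\bx]\in U_1,\ |\bx/B-\bxi|<\varepsilon,\\
&x_0x_1x_2x_3=P_{20}
\end{aligned}
\right\}\gg_{\bxi,\varepsilon}\frac{B}{(\log B)^{4}}.
\end{equation*}
Hence $r(S_1)\leq20$.
\end{thm}

\begin{thm}\label{t2}
Fix $\bxi\in\R^4$ with $[\bxi]\in U_2$. There is a constant $C=C(\bxi)$ such that, for all large $B$,
\begin{equation*}
\#\left\{\bx\in\Zp:
\begin{aligned}
&[\bx]\in U_2,\ |\bx/B-\bxi|\leq C/\log B,\\
&x_0x_1x_2x_3=P_{12}
\end{aligned}
\right\}\gg_{\bxi}\frac{B}{(\log B)^{7}}.
\end{equation*}
Hence $r(S_2)\leq12$.
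\end{thm}

In both cases the last assertion follows from the count, because $U_i(\R)$ is Zariski dense in $S_i$.

The only earlier proof of Theorem \ref{t1} that we know is the one in \cite{W}. It parametrises $S_1$ by ternary cubic forms, with variables of size $B^{1/3}$, and needs a level of distribution close to $B^{1/2}$. Since the moduli are then larger than the variables, it uses Deligne's estimates, exponential sums controlled by dual forms, and Heath-Brown's bound for rational points on plane curves. It concludes with the Diamond--Halberstam sieve and a numerically computed sifting limit.

None of these tools is needed here. A rational conic already has $\gg B$ points of height at most $B$, so one conic passing close to $\bxi$ can supply the whole lower bound. Its two parameters have size $B^{1/2}$, and the same level of distribution is now trivial. The sieve step reduces to one elementary integral. The only analytic facts we quote for Theorem \ref{t1} are the divisor bound and Mertens' estimates.

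For Theorem \ref{t2} we keep Wang's reduction to a linear equation in four primes, and shorten the circle method. With suitably centred intervals the main term is non-negative on every major arc. There is then no singular series or singular integral to evaluate. The textbook estimates of Siegel--Walfisz and Vinogradov replace the short interval theorems used in \cite{W}. (In \cite{WY} the same equation is handled by quoting Green and Tao, but only for intervals of fixed relative length, which is not enough for Theorem \ref{t2}.)

Several ingredients are borrowed. The closest earlier work is \cite{SW}, where the Diamond--Halberstam sieve is applied to the fibres of conic bundles. This gives the bound $42$ for the Fermat cubic threefold and, after a linear transformation, the bound $32$ for smooth cubic surfaces with two rational skew lines. The latter class does not contain $S_1$. Products of binary quadratic forms were sieved earlier by Marasingha \cite{Mar}. The identity \eqref{ram} is a form of Ramanujan's solution of Euler's equation (see \cite{BB}). Our sieve combines Selberg's squares, in their diagonal form, with Richert's logarithmic weights \cite{R}. This way of finding almost primes is due to Selberg \cite{S} and Heath-Brown \cite{HB}; see also Ho and Tsang \cite{HT} and Maynard \cite{May}.

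The letter $p$ always denotes a prime, and $|\cdot|$ is the maximum norm on vectors. The functions $\mu$, $\varphi$ and $\tau$ have their usual meanings, and $e(\alpha)=e^{2\pi i\alpha}$. Implied constants may depend on $\bxi$, on $\varepsilon$ and on the other fixed data.

\section{The Fermat cubic surface}
\subsection{Preliminary steps}
Let $\bQ=(Q_0,Q_1,Q_2,Q_3)$ be a quadruple of integral binary quadratic forms, and put $F=Q_0Q_1Q_2Q_3$. We call $\bQ$ \emph{admissible} if the $Q_i$ are irreducible over $\mathbb{Q}$ and pairwise non-proportional, and no prime divides all the values of $F$ on $\Z^2$.

\begin{lem}\label{conic}
Let $[\bxi]\in U_1(\R)$ and $\varepsilon>0$. There are an admissible $\bQ$ with $Q_0^3+Q_1^3+Q_2^3+Q_3^3=0$ and a point $\bu\in\R^2$ such that $|\bQ(\bu)-\bxi|<\varepsilon$.
\end{lem}

\begin{proof}
For $\lambda>0$, let $\Phi_\lambda(T,X,Y)$ be the vector
\begin{equation*}
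\big(\lambda^2T+X+3Y,\ -\lambda^2T-X+3Y,\ -T-\lambda(X+3Y),\ T+\lambda(X-3Y)\big).
\end{equation*}
The sum of the cubes of its coordinates is
\begin{equation}\label{ram}
18(1-\lambda^3)\,Y\,(X^2+3Y^2-\lambda T^2).
\end{equation}

\emph{The forms.} Take distinct positive integers $k\equiv l\equiv210\pmod{420}$ such that every prime factor of $k^2-l^2$ divides both $k$ and $l$. Put
\begin{equation*}
m=1+3k^2,\qquad n=1+3l^2,\qquad a=1+3kl,\qquad b=k-l,
\end{equation*}
so that $a^2+3b^2=mn$. No prime factor of $m-n=3b(k+l)$ divides $mn$, and so $(m,n)=(b,mn)=1$. Define quadratic forms $T,X,Y$ in $s,t$ by
\begin{equation*}
T=s^2+3t^2,\qquad X+Y\sqrt{-3}=(a+b\sqrt{-3})(s+t\sqrt{-3})^2,
\end{equation*}
and let $\bQ=\frac n2\Phi_{m/n}(nT,X,Y)$. Since $X^2+3Y^2=mnT^2$, we have $\sum Q_i^3=0$ by \eqref{ram}. Explicitly, $2Q_0$ and $-2Q_1$ are the two forms
\begin{multline}\label{forms}
m^2T+n(X\pm3Y)\\
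=m^2(s^2+3t^2)+n(a\pm3b)(s^2-3t^2)\pm6n(a\mp b)st.
\end{multline}
Interchanging $m$ and $n$ gives $-2Q_2$ and $2Q_3$. As $m,n,a$ are odd and $b$ is even, the $Q_i$ are integral.

\emph{Admissibility.} No two of the $Q_i$ are proportional, because $T,X,Y$ are linearly independent and $m\neq n$. By \eqref{forms} and the identity $(a\pm3b)^2+3(a\mp b)^2=4mn$, both $Q_0$ and $Q_1$ have discriminant
\begin{equation*}
m\cdot3(4n^3-m^3).
\end{equation*}
The two factors are coprime and $m\equiv5\pmod 8$, so this is not a square. The same holds with $m$ and $n$ interchanged. Thus every $Q_i$ is irreducible.

We have $m\equiv n\equiv a\equiv1$ and $b\equiv0\pmod{420}$, whence $F(1,0)\equiv1\pmod{210}$. Now let $p\geq11$. If a form \eqref{forms} were zero modulo $p$, then $p$ would divide $m$, $n(a\pm3b)$ and $n(a\mp b)$. It would then divide $(m,4nb)=1$. The same argument applies to $Q_2$ and $Q_3$. Hence $F$ is a non-zero form modulo $p$, and vanishes at no more than $8$ of the $p+1$ points of $\mathbb{P}^1(\mathbb{F}_p)$. So $\bQ$ is admissible.

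\emph{Approximation.} The available ratios $m/n$ are dense in $(0,\infty)$. Indeed, let $k_0\neq l_0$ be odd and positive, and let $K$ be an odd multiple of the odd part of $k_0^2-l_0^2$. We may take $k=210Kk_0$ and $l=210Kl_0$, and then $m/n\to(k_0/l_0)^2$ as $K\to\infty$.

Since $\bxi$ is real and lies on no line of $S_1$, we have $\xi_i+\xi_j\neq0$ for $i\neq j$. Put $\lambda=-(\xi_2+\xi_3)/(\xi_0+\xi_1)$. Then $\lambda>0$, since $\xi_i+\xi_j$ has the sign of $\xi_i^3+\xi_j^3$. Also $\lambda\neq1$, since $\sum\xi_i=0$ would give
\begin{equation*}
\sum\xi_i^3=-3(\xi_0+\xi_1)(\xi_0+\xi_2)(\xi_1+\xi_2)\neq0.
\end{equation*}
The linear map $\Phi_\lambda$ is therefore injective, and its image is the hyperplane $\lambda(x_0+x_1)+x_2+x_3=0$. So $\bxi=\Phi_\lambda(T_0,X_0,Y_0)$ for some real $T_0,X_0,Y_0$. Here $6Y_0=\xi_0+\xi_1\neq0$, and \eqref{ram} gives $X_0^2+3Y_0^2=\lambda T_0^2$. We may assume that $T_0>0$, as we can change the signs of both $\bxi$ and $\bQ$.

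By extracting a complex square root we find $\bu'\in\R^2$ with $X(\bu')=X_0$ and $Y(\bu')=Y_0$. Then $nT(\bu')=T_0\sqrt{\lambda n/m}$, and $\bu=\sqrt{2/n}\,\bu'$ satisfies
\begin{equation*}
\bQ(\bu)=\Phi_{m/n}\big(T_0\sqrt{\lambda n/m},\,X_0,\,Y_0\big).
\end{equation*}
This is within $\varepsilon$ of $\bxi$ when $m/n$ is close enough to $\lambda$.
\end{proof}

\subsection{Level of distribution}
Fix an admissible $\bQ$. Let $g(q)$ be the proportion of $\bv\in(\Z/q\Z)^2$ with $q\mid F(\bv)$. Then $0<g(p)<1$, and for squarefree $d$ we put
\begin{equation*}
h(d)=\prod_{p\mid d}\frac{g(p)}{1-g(p)}.
\end{equation*}
Let $\chi_i$ be the quadratic character attached to the discriminant of $Q_i$. It is non-principal, since $Q_i$ is irreducible. For all large $p$ the form $F$ has exactly $\sum_i(1+\chi_i(p))$ zeros in $\mathbb{P}^1(\mathbb{F}_p)$, and they are simple. Each non-zero solution of $F\equiv0\pmod p$ then lifts to $p$ solutions modulo $p^2$, while the zero solution lifts to $p^2$. Hence, for all $p$,
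\begin{equation}\label{local}
h(p)=\frac1p\sum_{i=0}^3(1+\chi_i(p))+O(p^{-2}),\qquad g(p^2)\ll p^{-2}.
\end{equation}
Mertens' estimates \cite[Theorems 2.7 and 4.11]{MV} state that
\begin{equation*}
\sum_{p\leq x}\frac{\log p}{p}=\log x+O(1),\qquad \sum_{p\leq x}\frac{\chi_i(p)\log p}{p}=O(1).
\end{equation*}
Thus $\sum_{p\leq x}h(p)\log p=4\log x+O(1)$. By partial summation we get $\prod_{p\leq x}(1+h(p))\ll(\log x)^4$ for $x\geq2$, and also
\begin{equation}\label{mertens}
\sum_p h(p)(\log p)\,\psi(\log p)=4\int_0^\infty\psi(u)\,du+O(\max\psi).
\end{equation}
Here $\psi\geq0$ is any continuous, compactly supported function on $[0,\infty)$ with at most two intervals of monotonicity, and the implied constant does not depend on $\psi$.

Fix a closed square $\mathcal{R}\subset\R^2\setminus\{\mathbf{0}\}$ with sides parallel to the axes. For large $N$, put $\mathcal{B}=\Z^2\cap N\mathcal{R}$. We write $\E_Nf$ for the mean of $f:\Z^2\to\R$ over $\mathcal{B}$. If $f$ is periodic, we write $\E f$ for its mean over a full period.

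\begin{lem}\label{level}
If $f$ has period $q\leq N/\log N$ in each variable, then
\begin{equation*}
\E_Nf-\E f\ll\frac qN\,\E_N|f|.
\end{equation*}
\end{lem}

\begin{proof}
The proportion $\pi_{\mathbf{c}}$ of $\mathcal{B}$ lying in a class $\mathbf{c}$ modulo $q$ is $q^{-2}(1+O(q/N))$. Hence $\pi_{\mathbf{c}}-q^{-2}\ll(q/N)\pi_{\mathbf{c}}$. Multiply by $f(\mathbf{c})$ and sum over $\mathbf{c}$.
\end{proof}

\subsection{The weighted sieve}
We keep the notation of the previous section.

\begin{lem}\label{sieve}
For large $N$ there are $\gg N^2(\log N)^{-4}$ points $\bv\in\mathcal{B}$ with $\bQ(\bv)\in\Zp$ and $F(\bv)=P_{20}$.
\end{lem}

\begin{proof}
All sums over $d$ are restricted to squarefree integers. Put
\begin{gather*}
R=N^{10/61},\qquad L=\log R,\qquad z=R^4,\\
\ell(d)=\max\{0,\log(R/d)\},\qquad G_j=\sum_dh(d)\ell(d)^j\quad(j=1,2).
\end{gather*}
Then $G_2\geq L^2$ and $G_1\leq L\prod_{p\leq R}(1+h(p))\ll L^5$. Using $\log d=\sum_{p\mid d}\log p$, and then \eqref{mertens} with $\psi(u)=\max\{0,\ell(d)-u\}$, we find that
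\begin{align*}
LG_1-G_2&=\sum_dh(d)\ell(d)\log d\\
&\leq\sum_dh(d)\sum_ph(p)(\log p)\,\ell(pd)=2G_2+O(G_1).
\end{align*}
Therefore
\begin{equation}\label{G}
LG_1\leq(3+o(1))G_2.
\end{equation}

\emph{The weights.} Let $\one_q(\bv)$ be the indicator of the condition $q\mid F(\bv)$. Put $\theta_p(\bv)=-1$ if $p\mid F(\bv)$ and $\theta_p(\bv)=h(p)$ otherwise, and let $\theta_d=\prod_{p\mid d}\theta_p$. Define
\begin{equation*}
W=\sum_d\ell(d)\theta_d,\qquad
w=8.7-\sum_{p\leq z}\Big(1-\frac{\log p}{\log z}\Big)\one_p-9\sum_{p\leq R^2}\one_{p^2}.
\end{equation*}
We shall show that $wW^2$ is positive on average. On $\mathcal{B}$ we have $0<|F|\ll N^8$. If $d=d_1d_2$ with $d_1=(d,F(\bv))$, then $\ell(d)|\theta_d(\bv)|\leq\ell(d_2)h(d_2)$. With the divisor bound, this gives
\begin{equation}\label{size}
|W(\bv)|\leq\sum_d\ell(d)|\theta_d(\bv)|\leq\tau(|F(\bv)|)\,G_1\leq N^{o(1)}\qquad(\bv\in\mathcal{B}).
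\end{equation}

\emph{The mean over a period.} We have $\E\theta_p=0$ and $\E\theta_p^2=h(p)$. By the Chinese remainder theorem the $\theta_d$ are orthogonal, with $\E\theta_d^2=h(d)$. So $\E W^2=G_2$. At points where $p\mid F$, pairing $d$ with $pd$ gives
\begin{equation*}
W=\sum_{p\nmid d}\big(\ell(d)-\ell(pd)\big)\theta_d=\sum_{p\nmid d}\min\{\ell(d),\log p\}\,\theta_d.
\end{equation*}
The last sum has a period coprime to $p$. Hence, for $q=p$ or $q=p^2$,
\begin{equation}\label{cond}
\E(\one_qW^2)=g(q)\sum_{p\nmid d}h(d)\min\{\ell(d),\log p\}^2.
\end{equation}
The square of the minimum is at most $\ell(d)\log p$. By \eqref{local} and \eqref{G}, it follows that
\begin{equation*}
\sum_{p\leq R^2}\E(\one_{p^2}W^2)\ll G_1=o(G_2).
\end{equation*}

For the terms $\one_p$, take $d<R$ and write $\ell=\ell(d)$. Let
\begin{equation*}
\psi(u)=\Big(1-\frac{u}{4L}\Big)\frac{\min\{\ell,u\}^2}{u}\qquad(0<u\leq4L),
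\end{equation*}
and $\psi(u)=0$ otherwise. This function increases up to $u=\ell$, then decreases, and is at most $\ell$. We have $\ell\leq L$ and
\begin{equation*}
\log\frac{4L}{\ell}=\log12+\log\frac{L}{3\ell}\leq\frac52+\Big(\frac{L}{3\ell}-1\Big),
\end{equation*}
so that
\begin{equation*}
\int_0^\infty\psi(u)\,du=\ell^2\Big(\log\frac{4L}{\ell}-\frac12+\frac{\ell}{6L}\Big)\leq\frac76\,\ell^2+\frac13\,L\ell.
\end{equation*}
In \eqref{cond} we replace $g(p)$ by the larger number $h(p)$ and drop the condition $p\nmid d$. Then \eqref{mertens} and \eqref{G} give
\begin{align*}
\sum_{p\leq z}\Big(1-\frac{\log p}{\log z}\Big)\E(\one_pW^2)
&\leq\frac{14}{3}G_2+\frac43LG_1+O(G_1)\\
&\leq\Big(\frac{26}{3}+o(1)\Big)G_2.
\end{align*}
Since $26/3<8.7$, we conclude that $\E(wW^2)\gg G_2$.

\emph{The mean over $\mathcal{B}$.} On expanding, $wW^2$ is a sum of multiples of the functions $\one_q\theta_d\theta_{d'}$, with $q\leq z$ and $d,d'<R$. Each term has a period at most $R^6=N^{60/61}$. By \eqref{size}, the sum of the absolute values of the terms is at most $N^{o(1)}$ at every point of $\mathcal{B}$. Applying Lemma \ref{level} to each term, we get
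\begin{equation}\label{mean}
\E_N(wW^2)=\E(wW^2)+O(N^{-1/61+o(1)})\gg G_2.
\end{equation}
Call $\bv=(s,t)\in\mathcal{B}$ exceptional if $p^2\mid F(\bv)$ for some prime $p$ with $R^2<p\leq z$, or if $\gcd(s,t)>z$. By \eqref{local}, the number of exceptional points is
\begin{equation*}
\ll\sum_{R^2<p\leq z}p^2\Big(\frac{N}{p^2}+1\Big)^2+\sum_{j>z}\frac{N^2}{j^2}\ll\frac{N^2}{R^2}+z^3\ll N^{2-2/61}.
\end{equation*}
So they contribute $o(1)$ to \eqref{mean}. If $\mathcal{G}$ is the set of non-exceptional $\bv\in\mathcal{B}$ with $w(\bv)>0$, it follows that
\begin{equation}\label{good}
\sum_{\bv\in\mathcal{G}}w(\bv)W(\bv)^2\gg N^2G_2.
\end{equation}

\emph{Conclusion.} Let $\bv\in\mathcal{G}$. There is no prime $p\leq z$ with $p^2\mid F(\bv)$, so
\begin{equation*}
\Omega(F(\bv))\leq\frac{\log|F(\bv)|}{\log z}+\sum_{p\leq z}\Big(1-\frac{\log p}{\log z}\Big)\one_p(\bv)\leq12.2+8.7+o(1).
\end{equation*}
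Thus $F(\bv)=P_{20}$. A prime factor $p$ of $\gcd(s,t)$ would satisfy $p\leq z$ and $p^2\mid F(\bv)$, so $\gcd(s,t)=1$. A common prime factor of $Q_0(\bv)$ and $Q_1(\bv)$ must therefore divide the resultant of $Q_0$ and $Q_1$, which is a fixed non-zero integer. It must also exceed $z$, which is impossible for large $N$. Hence $\bQ(\bv)\in\Zp$.

Finally, $\tau(|F|)\leq2^{20}$ on $\mathcal{G}$, so $wW^2\ll G_1^2$ there by \eqref{size}. From \eqref{good} and \eqref{G} we obtain
\begin{equation*}
\#\mathcal{G}\gg\frac{N^2G_2}{G_1^2}\gg\frac{N^2L}{G_1}\gg\frac{N^2}{L^4}.\qedhere
\end{equation*}
\end{proof}

\subsection{The proof of Theorem \ref{t1}}
After decreasing $\varepsilon$, we may assume that every real solution of $\sum x_i^3=0$ with $|\bx-\bxi|<\varepsilon$ is non-zero and gives a point of $U_1$. Take $\bQ$ from Lemma \ref{conic}. By continuity, $|\bQ-\bxi|<\varepsilon$ on some closed square $\mathcal{R}$ with sides parallel to the axes, and then $\mathbf{0}\notin\mathcal{R}$.

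Apply Lemma \ref{sieve} with $N=B^{1/2}$. Since $\bQ(\bv)/B=\bQ(\bv/N)$, we obtain $\gg B(\log B)^{-4}$ points $\bv$ for which $\bx=\bQ(\bv)$ is counted in Theorem \ref{t1}. Each $\bx$ arises at most four times. Indeed, $\bv$ is a zero of the non-zero form $x_1Q_0-x_0Q_1$, so it lies on one of at most two lines through the origin. On each line the equation $Q_0(\bv)=x_0\neq0$ has at most two solutions. This proves Theorem \ref{t1}.

\section{The Cayley cubic surface}
\subsection{The circle method}
We use two classical estimates \cite[Chapters 22 and 25]{D}. Let $(a,q)=1$ and $x\geq2$. The Siegel--Walfisz theorem gives, for any fixed $A>0$,
\begin{equation}\label{SWf}
\sum_{\substack{p\leq x\\ p\equiv a\,(\mathrm{mod}\,q)}}\log p=\frac{x}{\varphi(q)}+O_A\big(x(\log x)^{-A}\big).
\end{equation}
Vinogradov's estimate states that, if $|\alpha-a/q|\leq q^{-2}$, then
\begin{equation}\label{vin}
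\sum_{p\leq x}(\log p)e(p\alpha)\ll\big(xq^{-1/2}+x^{4/5}+x^{1/2}q^{1/2}\big)(\log x)^4.
\end{equation}

\begin{lem}\label{circle}
Fix non-zero real numbers $\eta_0,\dots,\eta_3$ with sum zero. For large $N$ there are $\gg N^3(\log N)^{-7}$ vectors $\by\in\Z^4$ such that the $|y_j|$ are distinct primes,
\begin{equation*}
y_0+y_1+y_2+y_3=0,\qquad\text{and}\qquad |y_j-\eta_jN|\leq\frac{2N}{\log N}\quad(0\leq j\leq3).
\end{equation*}
\end{lem}

\begin{proof}
Put $L=\log N$, $H=\lfloor N/L\rfloor$ and $P=L^{13}$. Choose integers $n_j=\eta_jN+O(1)$ whose sum is exactly zero, and define
\begin{equation*}
f_j(\alpha)=\sum_{\substack{|y-n_j|\leq H\\ |y|\text{ prime}}}(\log|y|)\,e(y\alpha),\qquad D(\beta)=\sum_{|y|\leq H}e(y\beta).
\end{equation*}
The function $D$ is real, and $D(\beta)\geq H$ for $|\beta|\leq1/(8H)$. Let $\mathfrak{M}\subset\R/\Z$ be the union of the disjoint arcs $|\alpha-a/q|\leq P/N$ with $1\leq a\leq q\leq P$ and $(a,q)=1$. Let $\mathfrak{m}$ be its complement.

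On the arc around $a/q$ we split $f_j$ into residue classes modulo $q$. By \eqref{SWf} and partial summation,
\begin{equation*}
f_j\Big(\frac aq+\beta\Big)=\frac{\mu(q)}{\varphi(q)}\,e(n_j\beta)D(\beta)+O(NL^{-50}).
\end{equation*}
The four phases cancel in the product, which is therefore
\begin{equation*}
f_0f_1f_2f_3=\Big(\frac{\mu(q)}{\varphi(q)}D(\beta)\Big)^4+O(N^4L^{-50}).
\end{equation*}
The main term is non-negative, and $\mathfrak{M}$ has measure $O(L^{39}/N)$. Keeping the main term only for $q=1$ and $|\beta|\leq1/(8H)$, we get
\begin{equation*}
\operatorname{Re}\int_{\mathfrak{M}}f_0f_1f_2f_3\,d\alpha\geq\Big(\frac14+o(1)\Big)H^3.
\end{equation*}

For $\alpha\in\mathfrak{m}$, Dirichlet's approximation theorem gives a reduced fraction $a/q$ with $q\leq N/P$ and $|\alpha-a/q|\leq P/(qN)$. Necessarily $q>P$, so \eqref{vin} yields $f_j(\alpha)\ll NL^4P^{-1/2}$. We use this for $f_0$ and $f_1$. By Cauchy's inequality and Parseval's identity, $\int_0^1|f_2f_3|\,d\alpha\ll HL^2$. Hence
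\begin{equation*}
\int_{\mathfrak{m}}|f_0f_1f_2f_3|\,d\alpha\ll N^2HL^{10}P^{-1}\ll H^3/L.
\end{equation*}

Thus $\int_0^1f_0f_1f_2f_3\,d\alpha\gg H^3$. This integral counts the solutions of $\sum y_j=0$ with $|y_j|$ prime and $|y_j-n_j|\leq H$, each with weight $O(L^4)$. So there are $\gg H^3L^{-4}\gg N^3L^{-7}$ of them. Only $O(H^2)$ have $y_i=\pm y_j$ for some $i\neq j$, and we discard these.
\end{proof}

\subsection{The proof of Theorem \ref{t2}}
If a point of $S_2$ has one zero coordinate, then it has two, and so it lies on a line of $S_2$. Hence every $\xi_j$ is non-zero. Following Wang, put $\eta_j=\sqrt[3]{\xi_0\xi_1\xi_2\xi_3}/\xi_j$, with the real cube root. Then $\sum\eta_j=0$ and $\prod_{j\neq i}\eta_j=\xi_i$.

Apply Lemma \ref{circle} with $N=B^{1/3}$, and for each $\by$ obtained set
\begin{equation*}
x_i=\prod_{j\neq i}y_j\qquad(0\leq i\leq3).
\end{equation*}
The vector $\bx$ is primitive, and $x_0x_1x_2x_3=(y_0y_1y_2y_3)^3=P_{12}$. It lies on $S_2$, since $\sum1/x_i=(\sum y_i)/(y_0y_1y_2y_3)=0$. Moreover $|\bx/B-\bxi|\ll1/\log B$, and in particular $[\bx]\in U_2$ for large $B$. Finally, $\bx$ determines $\by$ through $y_j=\sqrt[3]{x_0x_1x_2x_3}/x_j$. We therefore have $\gg B(\log B)^{-7}$ distinct vectors $\bx$, which proves Theorem \ref{t2}.

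\begin{thebibliography}{99}

\bibitem{BB} B. C. Berndt and S. Bhargava. Ramanujan---for lowbrows. \emph{Amer. Math. Monthly}, 100:644--656, 1993.

\bibitem{BGS} J. Bourgain, A. Gamburd and P. Sarnak. Affine linear sieve, expanders, and sum-product. \emph{Invent. Math.}, 179:559--644, 2010.

\bibitem{D} H. Davenport. \emph{Multiplicative Number Theory}. Third edition, Springer, 2000.

\bibitem{HB} D. R. Heath-Brown. Almost-prime $k$-tuples. \emph{Mathematika}, 44:245--266, 1997.

\bibitem{HT} K.-H. Ho and K.-M. Tsang. On almost prime $k$-tuples. \emph{J. Number Theory}, 120:33--46, 2006.

\bibitem{Mar} G. Marasingha. On the representation of almost primes by sets of quadratic forms. arXiv:math/0607494.

\bibitem{May} J. Maynard. Almost-prime $k$-tuples. arXiv:1205.4610.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan. \emph{Multiplicative Number Theory I. Classical Theory}. Cambridge University Press, 2007.

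\bibitem{R} H.-E. Richert. Selberg's sieve with weights. \emph{Mathematika}, 16:1--22, 1969.

\bibitem{RM} S. L. Rydin Myerson. Almost-prime points on projective varieties, and other works. arXiv:2612.25457.

\bibitem{S} A. Selberg. Lectures on sieves. In \emph{Collected Papers}, Vol. II. Springer, 1991.

\bibitem{SW} E. Sofos and Y. Wang. Finite saturation for unirational varieties. arXiv:1710.04962.

\bibitem{W} Y. Wang. On the saturation number for cubic surfaces. \emph{J. Number Theory}, 156:52--74, 2015. References are to arXiv:1408.0402.

\bibitem{WY} Y. Wang and W. Yao. On the saturation number for singular cubic surfaces. arXiv:2310.14327.

\end{thebibliography}

\end{document}
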